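# Kolyvagin systems over arbitrary local rings, and the Fitting ideals they compute

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazur and Rubin proved that, over a principal coefficient ring, Stark systems and stub Kolyvagin systems of positive core rank form isomorphic free modules of rank one, whose generators determine the dual Selmer group. We prove freeness and the isomorphism over every complete Noetherian local ring with finite residue field, and for every prime $p$, including $2$. We then settle the expectation of Burns, Sakamoto and Sano that a generating Kolyvagin system computes all higher Fitting ideals. It is true for residually non-self-dual representations, and it is always true up to integral closure. In the self-dual case it is true in an explicit range, and we show by examples that this range is optimal.

## 1. Introduction

### 1.1. Setting

Let $K$ be a number field. Let $(R,\mathfrak m,k)$ be a commutative complete Noetherian local ring whose residue field is finite of characteristic $p$. Let $T$ be a free $R$-module of finite rank with a continuous $G_K$-action, unramified outside finitely many primes. Write $\bar T=T/\mathfrak mT$, write $B^*=\operatorname{Hom}(B,\mu_{p^\infty})$, and write ${}^\vee$ for the Pontryagin dual.

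Fix a Selmer structure $\mathcal F$ on $T$ [MR, Def. 2.1], and put
$$Y=H^1_{\mathcal F^*}(K,T^*)^\vee,\qquad S=H^1_{\mathcal F}(K,\bar T),\qquad S^*=H^1_{\mathcal F^*}(K,\bar T^*).$$
Let $s=\dim_kS^*$. The *core rank* is $r=\dim_kS-s$.

Let $M$ be the characteristic of $R$ if this is positive, and $M=p^\infty$ otherwise. Let $\mathcal H$ be the Hilbert class field of $K$. Put $\mathcal H_M=\mathcal H(\mu_M,(\mathcal O_K^\times)^{1/M})$ and $\Omega=\mathcal H_M(T)$. For $L/K$ finite Galois, $\mathcal P(L,\tau)$ denotes the set of primes outside $\Sigma(\mathcal F)$ that are unramified in $L$ and have Frobenius conjugate to $\tau$. Fix a set $\mathcal P$ of primes disjoint from $\Sigma(\mathcal F)$.

We assume the following throughout.

* **(A1)** $\bar T$ is an irreducible $k[G_K]$-module, and $\bar T^{G_K}=(\bar T^*)^{G_K}=0$.
* **(A2)** There is $\tau\in G_{\mathcal H_M}$ with $T/(\tau-1)T\cong R$. The set $\mathcal P$ contains almost all of $\mathcal P(L_0,\tau)$ for some finite Galois extension $L_0/K$ inside $\Omega$.
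* **(A3)** For $B=\bar T$ and $B=\bar T^*$, the map $H^1(\Omega/K,B)\to B/(\tau-1)B$, $c\mapsto c(\tau)$, is injective.
* **(A4)** $\mathcal F$ is cartesian (Definition 2.1), and $r\ge1$.

These follow from hypotheses (H.1)–(H.6) of [MR]. Two of those hypotheses are not assumed here:

* **(H.3)** $H^1(\Omega/K,\bar T)=H^1(\Omega/K,\bar T^*)=0$.
* **(H.4)** $\bar T\not\cong\bar T^*$ as $k[G_K]$-modules, or $p>3$.

### 1.2. Previous results

For principal $R$, Mazur and Rubin [MR, Thms. 6.10, 7.4, 8.9, 11.7, 12.4, 13.4] proved the theorem quoted in the abstract, assuming (H.1)–(H.6). They asked for an extension to more general complete local rings.

Büyükboduk [Bü] proved freeness of the module of Kolyvagin systems for $r=1$ over certain Gorenstein deformation rings. Sakamoto [Sa1] and Burns–Sano [BS] used exterior biduals to treat Stark systems over Gorenstein rings. For complete Gorenstein $R$ and odd $p$, [Sa1] shows that Stark systems form a free module of rank one and compute every $\operatorname{Fitt}_i(Y)$. It also states the problem for arbitrary complete Noetherian local rings.

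Burns, Sakamoto and Sano [BSS] proved that Stark and Kolyvagin systems are isomorphic when $p>3$ and $R$ is a finite Gorenstein ring or a Gorenstein order. Sakamoto [Sa2] treated previously excluded cases with $p=3$. In a different direction, Bullach and Burns [BB] bound Selmer complexes with more general local conditions, again over Gorenstein rings.

Let $I_i(\kappa)$ be the ideal generated by the values of a system $\kappa$ at moduli with $i$ prime factors. For a generating Kolyvagin system, [BSS] prove $I_i(\kappa)\subseteq\operatorname{Fitt}_i(Y)$, with equality when $R$ is principal. They expect equality in general [BSS, §1.3]. For $R=\mathbf Z_p[[x]]$ and $p\ge5$, Angurel [An] obtains equality up to finite index for his ultra Kolyvagin systems, and states exact equality under a further assumption.

### 1.3. New results

We define the modules $\mathrm{SS}_r(T)$ and $\mathrm{KS}_r(T)$ of Stark and Kolyvagin systems in §4 and §6. For finite Gorenstein rings they are those of [BSS]. For $r=1$ and any finite $R$, our Kolyvagin systems are the usual collections of cohomology classes.

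**Theorem A.** *The $R$-modules $\mathrm{SS}_r(T)$ and $\mathrm{KS}_r(T)$ are free of rank one, and the regulator map $\mathrm{SS}_r(T)\to\mathrm{KS}_r(T)$ is an isomorphism. If $\epsilon$ generates $\mathrm{SS}_r(T)$, then $I_i(\epsilon)=\operatorname{Fitt}_i(Y)$ for all $i\ge0$.*

Theorem A has no Gorenstein hypothesis and no condition on $p$. It drops (H.4) and weakens (H.3) to (A3).

The division algebra $\operatorname{End}_{k[G_K]}(\bar T)$ acts on the line $\bar T/(\tau-1)\bar T$, so it equals $k$. An isomorphism $\bar T\cong\bar T^*$, if there is one, is therefore unique up to a scalar. So we may define
$$w=\dim_k(S\cap S^*)\ \text{ if }\bar T\cong\bar T^*,\qquad w=0\ \text{ otherwise}.$$

**Theorem B.** *Let $\kappa$ generate $\mathrm{KS}_r(T)$, and let $i\ge0$.*

1. *$I_i(\kappa)\subseteq\operatorname{Fitt}_i(Y)$. Equality holds if $i=0$, if $i\ge s$, or if $R$ is principal.*
2. *The ideals $I_i(\kappa)$ and $\operatorname{Fitt}_i(Y)$ have the same integral closure.*
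3. *Suppose that $p$ is odd or that (H.3) holds. If $w\le r+i$, then $I_i(\kappa)=\operatorname{Fitt}_i(Y)$. In particular, if $\bar T\not\cong\bar T^*$, equality holds for every $i$.*

If $R$ is a normal domain, part (2) gives equality at every prime of height one. For $R=\mathbf Z_p[[x]]$ this is equality up to finite index.

The bound in part (3) is optimal for all $r,i\ge1$.

**Theorem C.** *Let $r,s\ge1$. There are data $(K,T,\mathcal F,\mathcal P)$ over $R=\mathbf Z_5[[x]]$ that satisfy (A1)–(A4), (H.3) and (H.4), have core rank $r$ and $w=\dim S^*=s$, and are such that*
$$I_i(\kappa)\ne\operatorname{Fitt}_i(Y)\qquad\text{for all }1\le i<s-r,$$
*where $\kappa$ generates $\mathrm{KS}_r(T)$. The same holds over $\mathbf Z_5[C]$ and over $(\mathbf Z/5^a)[C]$, where $C$ is cyclic of order $5^a$ and $a$ is large enough.*

So the equality expected in [BSS] is false in general, already for $r=i=1$ and $s=3$. We have not checked whether these examples satisfy the further assumption of [An], and nothing below uses that paper.

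Here is a case of Theorems A and B in which both (H.3) and (H.4) fail.

**Corollary D.** *Let $E/\mathbf Q$ be an elliptic curve with surjective $2$-adic Galois representation. Give $T_2E$ the unrestricted local condition at $2$, at $\infty$ and at the bad primes. Then $\mathrm{KS}_1(T_2E)$ is free of rank one over $\mathbf Z_2$. The ideals $I_i(\kappa)$ of a generator determine the fine Selmer group of $E[2^\infty]$ over $\mathbf Q$ up to isomorphism.*

We use several known ideas. The graph of core vertices comes from [MR1]. Our definitions are a dual form of the exterior biduals of [BS, Sa1]. Reading Fitting ideals off a presentation matrix given by auxiliary primes goes back to [Ku] and is also used in [BS, Sa1]. The main new steps are Propositions 3.4, 5.1 and 5.3.

## 2. Selmer groups as functors

Let $\mathcal G$ be a Selmer structure on $T$, and put $\Sigma=\Sigma(\mathcal G)$. For an $R$-module $N$ of finite cardinality, put $T_N=T\otimes_RN$. For $v\in\Sigma$ put
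$$\mathcal L_v(N)=\operatorname{im}\big(H^1_{\mathcal G}(K_v,T)\otimes N\to H^1(K_v,T_N)\big),\qquad Q_v(N)=H^1(K_v,T_N)/\mathcal L_v(N).$$
These local conditions and their orthogonal complements define $H^1_{\mathcal G}(K,T_N)$ and $H^1_{\mathcal G^*}(K,T_N^*)$.

The functor $\mathcal L_v$ preserves surjections. Hence every exact sequence $0\to N'\to N\to N''\to0$ gives an exact sequence $Q_v(N')\to Q_v(N)\to Q_v(N'')$.

**Definition 2.1.** $\mathcal G$ is *cartesian* if every $Q_v$ preserves injections.

**From here to the end of §5, $R$ is finite.**

**Remark 2.2.** The hypotheses used in earlier work imply this condition.

(a) It suffices to check the injection $k\hookrightarrow R^\vee$. Since $R^\vee$ is injective, this map factors through every injection $k\hookrightarrow N$, so $Q_v(k)\to Q_v(N)$ is then injective. Given $k\subset N'\subset N$, an element of $\ker(Q_v(N')\to Q_v(N))$ vanishes in $Q_v(N'/k)$ by induction on the length of $N'$. It therefore comes from $Q_v(k)$, and so is zero. If $R$ is Gorenstein then $R^\vee\cong R$, and we recover the definition in [Sa1]. In particular, (H.5) of [MR] implies our condition.

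(b) Let $R$ be Gorenstein. Suppose, as [BSS] do for a relaxation $\mathcal G$ of $\mathcal F$ at auxiliary primes, that $H^1_{\mathcal G^*}(K,T^*)=0$ and that $H^1_{\mathcal G}(K,T)$ is free. Then $\mathcal G$ is cartesian. Indeed, by Poitou–Tate duality any $z\in\ker(\bigoplus Q_v(k)\to\bigoplus Q_v(R))$ lifts to some $c\in H^1(K_\Sigma/K,\bar T)$. The injection $H^1(K,\bar T)\to H^1(K,T)$ sends $c$ into $H^1_{\mathcal G}(K,T)[\mathfrak m]$. By freeness this group equals $R[\mathfrak m]\cdot H^1_{\mathcal G}(K,T)$, which lies in the image of $H^1_{\mathcal G}(K,\bar T)$. So $z=0$.

Put
$$X_{\mathcal G}=H^1_{\mathcal G}(K,T\otimes R^\vee)^\vee,\qquad Y_{\mathcal G}=H^1_{\mathcal G^*}(K,T^*)^\vee .$$
Write $S(\mathcal G)$ and $S^*(\mathcal G)$ for the Selmer groups of $\bar T$ and $\bar T^*$, and put $\chi(\mathcal G)=\dim S(\mathcal G)-\dim S^*(\mathcal G)$.

**Lemma 2.3.** *Let $\mathcal G$ be cartesian.*

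1. *Naturally in $N$, we have $H^1_{\mathcal G}(K,T_N)=\operatorname{Hom}_R(X_{\mathcal G},N)$ and $H^1_{\mathcal G^*}(K,T_N^*)^\vee=Y_{\mathcal G}\otimes N$. In particular, $X_{\mathcal G}$ and $Y_{\mathcal G}$ commute with passage to quotients of $R$.*
2. *$\operatorname{length}H^1_{\mathcal G}(K,T_N)-\operatorname{length}H^1_{\mathcal G^*}(K,T_N^*)=\chi(\mathcal G)\operatorname{length}N$.*
3. *If $S^*(\mathcal G)=0$, then $Y_{\mathcal G}=0$ and $X_{\mathcal G}$ is free of rank $\chi(\mathcal G)$.*

*Proof.* By the cartesian condition, a short exact sequence of modules gives an exact sequence
$$0\to H^0(K_v,T_{N'})\to H^0(K_v,T_N)\to H^0(K_v,T_{N''})\to\mathcal L_v(N')\to\mathcal L_v(N)\to\mathcal L_v(N'')\to0.\tag{2.1}$$
So $\mathcal L_v$ is right exact, while $Q_v$ is left exact. By (A1) and dévissage, $T_N$ and $T_N^*$ have no $G_K$-invariants. Hence the two Selmer groups
$$\ker\Big(H^1(K_\Sigma/K,T_N)\to\bigoplus Q_v(N)\Big),\qquad\ker\Big(H^1(K_\Sigma/K,T_N^*)\to\bigoplus\mathcal L_v(N)^\vee\Big)$$
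are kernels of maps between left exact functors, and so are left exact.

A covariant right exact $R$-linear functor $D$ satisfies $D(N)=D(R)\otimes N$. Applying this to $N\mapsto H^1_{\mathcal G}(K,T_{N^\vee})^\vee$ and to $N\mapsto H^1_{\mathcal G^*}(K,T_N^*)^\vee$ proves (1).

By the Greenberg–Wiles formula [NSW, (8.7.9)], the left side of (2) equals
$$\sum_{v\in\Sigma}\big(\operatorname{length}\mathcal L_v(N)-\operatorname{length}H^0(K_v,T_N)\big).\tag{2.2}$$
This is additive in $N$ by (2.1), which proves (2).

In (3), $Y_{\mathcal G}=0$ by Nakayama's lemma. The module $X_{\mathcal G}$ has $\chi(\mathcal G)$ generators by (1). It has length $\chi(\mathcal G)\operatorname{length}R$ by (2) with $N=R^\vee$. So it is free. ∎

## 3. Auxiliary primes and core vertices

### 3.1. Kolyvagin primes

Let $K(q)$ be the $p$-part of the ray class field modulo a prime $q$. Call $q\notin\Sigma(\mathcal F)$ a *Kolyvagin prime* if $q$ is principal, $M$ divides $[K(q)_q:K_q]$, and $T/(\mathrm{Fr}_q-1)T\cong R$.

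Until the end of §5 we work with the following data.

* $L/K$ is a finite Galois extension containing $\mathcal H_M(T)$, and (A3) holds with $L$ in place of $\Omega$. References to (H.3) also mean (H.3) for $L$.
* $\mathcal P$ consists of Kolyvagin primes and contains almost all of $\mathcal P(L,\tau)$. We put $\mathcal P_\tau=\mathcal P\cap\mathcal P(L,\tau)$.

All primes in $\mathcal P(L,\tau)$ are Kolyvagin primes, as in [MR, Lemma 4.5]. So one may take $L=\Omega$ and discard from $\mathcal P$ the primes that are not Kolyvagin primes. Larger fields $L$ are needed in §6.

Let $q\in\mathcal P$. By [MR, Lemmas 1.3 and 1.5], $H^1(K_q,T_N)$ is the direct sum of its finite and transverse parts. After choosing a generator of $\operatorname{Gal}(K(q)_q/K_q)$, these are $T_N/(\mathrm{Fr}_q-1)T_N$ and $T_N^{\mathrm{Fr}_q=1}$. The cokernel of $\mathrm{Fr}_q-1$ on $T$ is free of rank one. Hence so is its kernel, and both commute with $\otimes N$. The finite-singular comparison map is an isomorphism, because it is one modulo $\mathfrak m$. Choosing bases that correspond under it gives natural isomorphisms
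$$(f_q,t_q):H^1(K_q,T_N)\xrightarrow{\ \sim\ }N\oplus N.\tag{3.1}$$
The finite part is $\ker t_q$ and the transverse part is $\ker f_q$.

The transverse lines for $\bar T$ and $\bar T^*$ are orthogonal complements, also when $p=2$. To see this it suffices to show $\alpha\cup\alpha=0$ in $H^2(K_q,\mathbf F_p)$, for a character $\alpha$ of order $p$ of $\operatorname{Gal}(K(q)_q/K_q)$. This is clear for odd $p$. For $p=2$ we have $\alpha\cup\alpha=\alpha\cup(-1)$, and the global unit $-1$ is a norm from $K(q)_q$ by reciprocity.

We regard squarefree moduli as finite subsets of $\mathcal P$, and write $nq$ for $n\cup\{q\}$. For disjoint $a,b,n$, the structure $\mathcal F_a^b(n)$ is strict at $a$, relaxed at $b$ and transverse at $n$. By (3.1) and (2.2), it is cartesian and
$$\chi(\mathcal F_a^b(n))=r+|b|-|a|.\tag{3.2}$$
We write $X^n,Y^n$ for the modules attached to $\mathcal F^n$, and $X(n),Y(n),S(n),S^*(n)$ for those attached to $\mathcal F(n)$. Put $X=X_{\mathcal F}$.

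By Lemma 2.3(1) and Yoneda's lemma, $f_q$ and $t_q$ are *elements* of each module $X_{\mathcal G}$. For $n\subset d$,
$$X^n=X^d/(t_q:q\in d\smallsetminus n),\qquad X(n)=X^n/(f_q:q\in n).\tag{3.3}$$

### 3.2. Choosing primes

Let $\Gamma$ be the group generated by $G_L$ and $\tau$. For $B=\bar T$ or $\bar T^*$, fix an identification $B/(\tau-1)B=k$. If $\bar T\cong\bar T^*$, we identify the two modules and make the same choice for both. A class $c\in H^1(K,B)$ defines a homomorphism
$$\psi_c:\Gamma\to k,\qquad g\mapsto c(g)\bmod(\tau-1)B .$$

The $k$-span of $c(G_L)$ is a $G_K$-submodule of the irreducible module $B$. So if $\psi_c$ vanishes on $G_L$, then $c(G_L)=0$ and $c\in H^1(L/K,B)$. By (A3), the map $c\mapsto\psi_c$ is therefore injective.

**Lemma 3.1.** *Fix $g\in\tau G_L$ and finite subspaces of $H^1(K,\bar T)$ and $H^1(K,\bar T^*)$. There are infinitely many $q\in\mathcal P_\tau$ such that, on each subspace, $\operatorname{loc}_q$ takes values in the finite line and equals $c\mapsto\psi_c(g)$ for a suitable basis of that line.*

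*Proof.* Apply Chebotarev's theorem to $g$, in a finite Galois extension containing $L$ through which all the cocycles factor. ∎

**Lemma 3.2.** *Let $k'/k$ be a field extension. Let $U\subset H^1(K,\bar T)\otimes_k k'$ and $U^*\subset H^1(K,\bar T^*)\otimes_k k'$ be nonzero finite-dimensional subspaces. Each of them has nonzero localization at infinitely many $q\in\mathcal P_\tau$. They have nonzero localization simultaneously at infinitely many $q\in\mathcal P_\tau$ in each of the following cases:*

1. *one of $U,U^*$ has dimension at least $2$;*
2. *all classes in $U$ and $U^*$ are transverse at some fixed $q_0\in\mathcal P_\tau$.*

*Proof.* Extend $\psi$ linearly to $k'$. It remains injective. Let $Z\subset\tau G_L$ be the common zero set of the $\psi_c$ with $c\in U$, and define $Z^*$ likewise.

Suppose $g_0\in Z$. Since $g_0$ and $G_L$ generate $\Gamma$, restriction embeds $U$ in $\operatorname{Hom}(G_L,k')$. The common kernel $H\subset G_L$ therefore has index at least $p^{\dim U}$, and $Z=g_0H$. So $Z$ has measure at most $p^{-\dim U}$ in $\tau G_L$, and similarly for $Z^*$. With Lemma 3.1, this proves the first assertion.

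For the second, we need $Z\cup Z^*\ne\tau G_L$. In case (1), the union has measure at most $1/4+1/2$.

In case (2), the extension $K(q_0)_{q_0}/K_{q_0}$ is totally ramified, so some Frobenius lift $g_0$ fixes it. Choose the decomposition group so that $g_0\in\tau G_L$. Every transverse class has $c(g_0)\in(g_0-1)B=(\tau-1)B$. Thus $Z$ and $Z^*$ are open sets of measure at most $1/2$ with a common point, and they cannot cover $\tau G_L$. ∎

### 3.3. The graph of core vertices

**Lemma 3.3.** *Let $\mathcal G=\mathcal F_a(n)$ and $q\in\mathcal P\smallsetminus a$. Obtain $\mathcal G'$ from $\mathcal G$ by interchanging the finite and transverse conditions at $q$. If $\operatorname{loc}_qS(\mathcal G)\ne0$, then*
$$S^*(\mathcal G')=\ker\big(\operatorname{loc}_q|_{S^*(\mathcal G)}\big).$$

*Proof.* Passing to the structure $\mathcal G_q$ that is strict at $q$ lowers both $\dim S(\mathcal G)$ and $\chi(\mathcal G)$ by one. So the inclusion $S^*(\mathcal G)\subset S^*(\mathcal G_q)$ is an equality, and hence $S^*(\mathcal G')\subset S^*(\mathcal G)$. The local conditions of $\mathcal G^*$ and $\mathcal G'^*$ at $q$ meet in $0$. ∎

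Call $n$ a *core vertex* if $S^*(n)=0$, or equivalently if $\dim S(n)=r$. If $n$ is a core vertex and $\operatorname{loc}_qS(n)\ne0$, then the symmetric difference $n\triangle\{q\}$ is a core vertex by Lemma 3.3. We call the passage from $n$ to $n\triangle\{q\}$ a *move*. The kernels of $\operatorname{loc}_q$ on the two Selmer groups coincide and have dimension $r-1$. So the reverse of a move is a move.

**Proposition 3.4.** *For every $i\ge s$ there is a core vertex with $i$ elements. Any two core vertices are joined by a sequence of moves.*

*Proof.* If $S^*(n)\ne0$, then $\dim S(n)\ge2$. Lemmas 3.2(1) and 3.3 then give $q\notin n$ with $\dim S^*(nq)=\dim S^*(n)-1$. Starting from $n=\emptyset$, we reach a core vertex in $s$ steps. By Lemma 3.2, any core vertex can be enlarged by a move. This proves the first assertion.

Let $n,n'$ be core vertices. We use induction on the size of $\Delta=n\triangle n'$, which we may assume nonempty. If $\operatorname{loc}_qS(n)\neq0$ for some $q\in\Delta$, one move reduces $|\Delta|$. Otherwise call the pair $(n,n')$ *blocked*.

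For a blocked pair we have $S(n)\subset S(n')$, and so $S(n)=S(n')$. Any prime $\ell\notin n\cup n'$ with $\operatorname{loc}_\ell S(n)\ne0$ then gives moves $n\to n\ell$ and $n'\to n'\ell$, which leave $\Delta$ unchanged. Doing this once, we reduce to a blocked pair for which $n\cap n'$ contains a prime $q_0\in\mathcal P_\tau$.

Pick $q\in\Delta$, and let $\mathcal G$ be $\mathcal F(n)$ made strict at $q$. Then $S(\mathcal G)=S(n)$ and $\chi(\mathcal G)=r-1$, so $S^*(\mathcal G)$ is a line. Both $S(\mathcal G)$ and $S^*(\mathcal G)$ are transverse at $q_0$. By Lemma 3.2(2), choose $\ell\notin n\cup n'$ at which both have nonzero localization, and move to $(n\ell,n'\ell)$.

By Lemma 3.3, the structure $\mathcal F(n\ell)$ made strict at $q$ has zero dual Selmer group. Its Selmer group therefore has dimension $r-1$. Hence $\operatorname{loc}_qS(n\ell)\ne0$, and one more move reduces $|\Delta|$. ∎

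## 4. Theorem A for finite rings

### 4.1. Definitions

For an ordered set $n=(q_1,\dots,q_\nu)$, write $t_n=t_{q_1}\wedge\dots\wedge t_{q_\nu}$, and similarly $f_n$. Write $(m,n)$ for the concatenation of disjoint ordered sets. We use the same letter for an element and its images under the surjections (3.3).

A **Stark system** is a family of linear forms $\epsilon_n:\bigwedge^{r+|n|}X^n\to R$, indexed by ordered finite subsets of $\mathcal P$. Reordering $n$ must multiply $\epsilon_n$ by the sign of the permutation, and we require
$$\epsilon_n(\omega)=\epsilon_{(m,n)}(t_m\wedge\omega)\qquad\text{for all }\omega\in{\textstyle\bigwedge^{r+|n|}}X^{m\cup n}.\tag{4.1}$$

A **Kolyvagin system** is a family of linear forms $\kappa_n:\bigwedge^rX(n)\to R$, indexed by finite subsets of $\mathcal P$, such that for $q\notin n$
$$\kappa_{nq}(t_q\wedge\omega)=\kappa_n(f_q\wedge\omega)\qquad\text{for all }\omega\in{\textstyle\bigwedge^{r-1}}X^{nq}.\tag{4.2}$$

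For either kind of system, $I_i$ is the sum of the images of the forms with $|n|=i$.

The **regulator** of a Stark system $\epsilon$ is the family
$$\kappa_n(\omega)=(-1)^{|n|}\epsilon_n(f_n\wedge\omega).$$
It is well defined by (3.3) and does not depend on the ordering of $n$. It satisfies (4.2), because
$$\epsilon_{(q,n)}(f_q\wedge f_n\wedge t_q\wedge\omega)=-\epsilon_{(q,n)}(t_q\wedge f_n\wedge f_q\wedge\omega)=-\epsilon_n(f_n\wedge f_q\wedge\omega).$$

For $r=1$ we have $\kappa_n\in H^1_{\mathcal F(n)}(K,T)$, and (4.2) is the usual finite-singular relation. If $R$ is Gorenstein, then $X_{\mathcal G}\cong\operatorname{Hom}_R(H^1_{\mathcal G}(K,T),R)$, so our forms are the elements of exterior biduals. We then recover the definitions of [BSS], up to sign conventions and the trivializations (3.1).

Under the hypotheses of [MR], the natural maps from exterior powers to biduals identify their Stark systems and stub Kolyvagin systems with our systems. Indeed, by their results and those below, all these systems are determined by an arbitrary value at one core vertex, where the Selmer groups are free.

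### 4.2. Stark systems

Call $d\subset\mathcal P$ *large* if $S^*(\mathcal F^d)=0$, that is, if no nonzero class in $S^*$ vanishes at every prime of $d$. Large sets exist by Lemma 3.2, and every finite superset of a large set is large.

For large $d$, the module $X^d$ is free of rank $r+|d|$ by Lemma 2.3(3). If $d\subset d'$ are large, then the $t_q$ with $q\in d'\smallsetminus d$, together with lifts of a basis of $X^d$, generate $X^{d'}$. By counting, they form a basis. So (4.1) gives a bijection between the possible forms $\epsilon_{d'}$ and $\epsilon_d$. Since large sets are cofinal,
$$\mathrm{SS}_r(T)\xrightarrow{\ \sim\ }\operatorname{Hom}_R\big({\textstyle\bigwedge^{r+|d|}}X^d,R\big)\cong R\qquad\text{for every large }d.\tag{4.3}$$

Fix a generator $\epsilon$, and let $\kappa$ be its regulator. For large $d$ and $n\subset d$, Poitou–Tate duality [MR1, Thm. 2.3.4] gives a presentation
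$$\operatorname{Hom}_R(X^d,R)\xrightarrow{\ (f_q)_{q\in n},\ (t_q)_{q\in d\smallsetminus n}\ }R^d\longrightarrow Y(n)\longrightarrow0.\tag{4.4}$$
The rows of its matrix are the elements $f_q$ and $t_q$ of $X^d$. Moreover, $\epsilon_d$ is a unit multiple of the determinant on $X^d$.

In $\kappa_n(\omega)=\pm\epsilon_d(t_{d\smallsetminus n}\wedge f_n\wedge\omega)$, let $\omega$ run through wedges of basis vectors. Up to units, we obtain the maximal minors of (4.4).

Similarly, suppose $|d|\ge i$. The values $\epsilon_n(\omega)=\pm\epsilon_d(t_{d\smallsetminus n}\wedge\omega)$, for $n\subset d$ and $|n|=i$, give all minors of size $|d|-i$ of the presentation of $Y=Y(\emptyset)$. Therefore
$$\operatorname{im}\kappa_n=\operatorname{Fitt}_0(Y(n)),\qquad I_i(\kappa)\subseteq I_i(\epsilon)=\operatorname{Fitt}_i(Y).\tag{4.5}$$

### 4.3. Kolyvagin systems

**Proposition 4.1.** *A Kolyvagin system $\kappa'$ that vanishes at one core vertex is zero.*

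*Proof.* First let $R=k$. For a move between $n$ and $nq$, the elements $f_q\wedge\omega$ span $\bigwedge^rX(n)$, and the elements $t_q\wedge\omega$ span $\bigwedge^rX(nq)$. By (4.2), $\kappa'_n=0$ if and only if $\kappa'_{nq}=0$. By Proposition 3.4, $\kappa'$ vanishes at every core vertex.

Suppose that $\kappa'_n\ne0$ for some $n$ with $S^*(n)\ne0$. Choose $\omega$ such that
$$c=\kappa'_n(\,\cdot\wedge\omega)\in\operatorname{Hom}(X(n),k)=S(n)$$
is nonzero. Let $q\notin n$ satisfy $\operatorname{loc}_qc\ne0$. Then $\kappa'_{nq}(t_q\wedge\omega)\ne0$ by (4.2). So $\kappa'_{nq}\ne0$ and $\operatorname{loc}_qS(nq)\ne0$. Lemma 3.3, applied to $\mathcal F(nq)$, gives
$$S^*(n)\subset S^*(nq)\qquad\text{and}\qquad\operatorname{loc}_qS^*(n)=0.\tag{4.6}$$

Thus $nq$ satisfies the same assumptions as $n$. Replacing $n$ by $nq$ and choosing $c$ anew, we may assume that $n$ contains a prime of $\mathcal P_\tau$. Then Lemma 3.2(2) gives $q\notin n$ with $\operatorname{loc}_qc\ne0$ and $\operatorname{loc}_qS^*(n)\ne0$. This contradicts (4.6).

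Now let $R$ be any finite local ring, and let $J$ be the ideal generated by all values of $\kappa'$. If $J\ne0$, choose a nonzero $R$-linear map $\lambda:J\to k$. The forms $\lambda\circ\kappa'_n$ factor through $\bigwedge^r(X(n)\otimes k)$. By Lemma 2.3(1) they form a nonzero Kolyvagin system for $\bar T$. It vanishes at a core vertex, contradicting the first case. ∎

Let $n$ be a core vertex, and consider
$$\mathrm{SS}_r(T)\longrightarrow\mathrm{KS}_r(T)\longrightarrow\operatorname{Hom}_R\big({\textstyle\bigwedge^r}X(n),R\big)\cong R .$$
The composite is an isomorphism by (4.5), since $Y(n)=0$. The second map is injective by Proposition 4.1. Hence both maps are isomorphisms. This proves Theorem A for finite $R$.

## 5. The ideals of a Kolyvagin system

Keep the generators $\epsilon$ and $\kappa$. Put $F_i=\operatorname{Fitt}_i(Y)$ and $F_{-1}=0$. By (4.5) and Proposition 3.4, we have $I_i(\kappa)=F_i$ for $i=0$ and for $i\ge s$.

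### 5.1. Reduction to linear algebra over $k$

For $q\in\mathcal P$, let $x_q\in X$ be the element $f_q$. Let $y_q\in Y$ be the image of the basis vector $e_q$ under the map $R^d\to Y$ of (4.4), for any large $d\ni q$. It is given by the local pairing at $q$, so it does not depend on $d$. Write $x_n$ and $y_n$ for the corresponding wedges.

The spaces $\bar X=X\otimes k$ and $\bar Y=Y\otimes k$ are the duals of $S$ and $S^*$. As functionals on $S$ and $S^*$, both $x_q$ and $y_q$ are $\operatorname{loc}_q$ followed by an isomorphism of the finite line with $k$.

**Proposition 5.1.** *There is a surjective linear map*
$$\mu_i:{\textstyle\bigwedge^i}Y\otimes{\textstyle\bigwedge^{r+i}}X\longrightarrow F_i/F_{i-1}$$
*such that $\mu_i(y_n\otimes\omega)=\epsilon_n(\omega)$ for all $n$ with $|n|=i$ and all $\omega\in\bigwedge^{r+i}X^n$.*

*Proof.* For $i=0$, take $\mu_0=\epsilon_\emptyset$. Let $i\ge1$, and fix a large $d$ with $|d|\ge i$. By §4.2, the map
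$${\textstyle\bigwedge^i}R^d\otimes{\textstyle\bigwedge^{r+i}}X^d\to F_i,\qquad e_n\otimes\omega\mapsto\epsilon_n(\omega),$$
is surjective. We show that it sends the relations defining $X$ and $Y$ into $F_{i-1}$.

*Relations of $X$.* Let $\omega=t_q\wedge\omega'$ with $q\in d$. If $q\notin n$, then $\epsilon_n(\omega)=0$. If $q\in n$, then $\epsilon_n(\omega)=\pm\epsilon_{n\smallsetminus q}(\omega')\in F_{i-1}$.

*Relations of $Y$.* The kernel of $\bigwedge^iR^d\to\bigwedge^iY$ is spanned by the elements $\sum_qv(t_q)\,e_q\wedge e_m$, where $v\in\operatorname{Hom}(X^d,R)$ and $|m|=i-1$. Order $b=d\smallsetminus m$, and let $\iota_v$ denote contraction with $v$. By (4.1),
$$\sum_{q\in b}v(t_q)\,\epsilon_{(q,m)}(\omega)=(-1)^{|b|-1}\epsilon_{(b,m)}\big((\iota_vt_b)\wedge\omega\big).$$
The element $t_b\wedge\omega$ has degree $r+|d|+1$, so it is zero. Contracting it gives $(\iota_vt_b)\wedge\omega=(-1)^{|b|-1}t_b\wedge\iota_v\omega$. The sum therefore equals $\epsilon_m(\iota_v\omega)$, which lies in $F_{i-1}$.

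We obtain a map $\mu_i$ satisfying the required formula for $n\subset d$. Since the $y_q$ with $q\in d$ generate $Y$, this map does not change when $d$ is enlarged. So the formula holds for all $n$. ∎

Suppose $i\le s$. A minimal presentation of $Y$ has $s$ generators and entries in $\mathfrak m$. Laplace expansion therefore gives $F_{i-1}\subset\mathfrak mF_i$. So $\mu_i$ induces a surjection
$$\bar\mu_i:{\textstyle\bigwedge^i}\bar Y\otimes{\textstyle\bigwedge^{r+i}}\bar X\longrightarrow F_i/\mathfrak mF_i .$$
Let $C_i$ be the subspace of its source spanned by the elements $y_n\otimes(x_n\wedge\omega)$, with $|n|=i$ and $\omega\in\bigwedge^r\bar X$. The definition of the regulator and Nakayama's lemma give an exact criterion.

**Corollary 5.2.** *For $i\le s$, the image of $I_i(\kappa)$ in $F_i/\mathfrak mF_i$ is $\bar\mu_i(C_i)$. Thus $I_i(\kappa)=F_i$ if and only if $\bar\mu_i|_{C_i}$ is surjective.*

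### 5.2. The subspace $C_i$

**Proposition 5.3.** *Let $1\le i\le s$.*

1. *If $w>r+i$, then $C_i\ne\bigwedge^i\bar Y\otimes\bigwedge^{r+i}\bar X$.*
2. *Suppose that $p$ is odd or that (H.3) holds. If $w\le r+i$, then $C_i=\bigwedge^i\bar Y\otimes\bigwedge^{r+i}\bar X$.*

*Proof.* (1) Let $W$ be the dual of $S\cap S^*$. Restriction gives surjections $\bar X\to W$ and $\bar Y\to W$. For every $q$, the images of $x_q$ and $y_q$ span the same subspace. So the image of $C_i$ in $\bigwedge^iW\otimes\bigwedge^{r+i}W$ is killed by the map
$$z_1\wedge\dots\wedge z_i\otimes\omega\longmapsto\sum_j(-1)^j\,(z_1\wedge\dots\wedge\widehat{z_j}\wedge\dots\wedge z_i)\otimes(z_j\wedge\omega).$$
This map is nonzero when $\dim W>r+i$. To see this, take distinct basis vectors $z_j$, and let $\omega$ be a wedge of basis vectors other than $z_1$.

(2) *Step 1: bases.* Suppose that $\bar T\not\cong\bar T^*$, and that $\psi_c+\psi_{c^*}$ vanishes on $G_L$ for some $c\in S$ and $c^*\in S^*$. The $k$-span of $(c,c^*)(G_L)$ is then a submodule of $\bar T\oplus\bar T^*$ that contains neither summand. So it is zero, and both classes are inflated from $\operatorname{Gal}(L/K)$.

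Put $w_0=\dim(\psi(S)\cap\psi(S^*))$. In the self-dual case $w_0=w$, because $\psi$ is injective. Otherwise $w_0\le1$, by the previous paragraph and because $\Gamma/G_L$ is cyclic. In both cases $w_0\le r+i$.

Under (H.3), restriction to $G_L$ is injective on $\psi(S)+\psi(S^*)$. In the non-self-dual case this follows from the first paragraph. In the self-dual case it follows from $\psi_c+\psi_{c^*}=\psi_{c+c^*}$ and §3.2.

Choose a basis $(\psi_a)_{a\in\mathcal A\cup\mathcal B}$ of $\psi(S)+\psi(S^*)$ such that $\mathcal A$ indexes a basis of $\psi(S)$ and $\mathcal B$ indexes a basis of $\psi(S^*)$. Then $\mathcal W=\mathcal A\cap\mathcal B$ has $w_0$ elements. Let $(\xi_a)_{a\in\mathcal A}$ and $(\eta_b)_{b\in\mathcal B}$ be the dual bases of $\bar X$ and $\bar Y$.

*Step 2: the span $\mathcal U$ of the tensors $y_q\otimes x_q$ contains $\eta_b\otimes\xi_a$, except possibly when $a$ and $b$ are distinct elements of $\mathcal W$.*

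Write a functional that kills $\mathcal U$ as a square matrix $\theta=(\theta_{ba})$, indexed by $\mathcal A\cup\mathcal B$ and supported on $\mathcal B\times\mathcal A$. It suffices to show that $\theta$ is alternating. For then $\theta_{ba}\ne0$ forces $a\ne b$ and $\theta_{ab}\neq0$, and hence $a,b\in\mathcal W$.

Put
$$\beta(g,h)=\sum\theta_{ba}\psi_b(g)\psi_a(h),\qquad\beta^+(g,h)=\beta(g,h)+\beta(h,g).$$
By Lemma 3.1, $\beta(g,g)=0$ for all $g\in\tau G_L$. That is,
$$\beta(\tau,\tau)=0,\qquad\beta(\gamma,\gamma)=-\beta^+(\tau,\gamma)\quad\text{for }\gamma\in G_L.\tag{5.1}$$

If $p$ is odd, replacing $\gamma$ by $\gamma^{-1}$ shows that both sides of the last equation vanish. So $\beta(g,g)=0$ on $\Gamma':=\Gamma$.

If instead (H.3) holds, use (5.1) to see that $\gamma\mapsto\beta(\gamma,\gamma)$ is additive. So $\beta^+$ vanishes on $G_L\times G_L$. The $\psi_a$ are independent on $G_L$, so $\theta+\theta^{\mathrm t}=0$, and $\beta^+$ vanishes identically. By (5.1), $\beta(g,g)=0$ on $\Gamma':=G_L$.

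In either case, the vectors $(\psi_a(g))_a$ with $g\in\Gamma'$ form an additive group that spans $k^{\mathcal A\cup\mathcal B}$. The quadratic form of $\theta$ vanishes on this group, and hence so does its polar form. The quadratic form therefore vanishes on the whole span. So $\theta$ is alternating.

*Step 3: monomials.* In the algebra $\bigwedge\bar Y\otimes\bigwedge\bar X$ we have $C_i=\mathcal U^i\cdot(1\otimes\bigwedge^r\bar X)$, because products involving a repeated prime vanish.

Take a basis monomial $\eta_B\otimes\xi_A$, where $B\subset\mathcal B$, $A\subset\mathcal A$, $|B|=i$ and $|A|=r+i$. We construct an injection $\sigma:B\to A$. On $A\cap B$, let it be the identity. Since
$$|(B\cap\mathcal W)\smallsetminus A|\le w_0-|A\cap\mathcal W|\le|A\smallsetminus\mathcal W|,$$
we can map $(B\cap\mathcal W)\smallsetminus A$ injectively into $A\smallsetminus\mathcal W$. Extend this to an injection on $B$ in any way.

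By Step 2, each $\eta_b\otimes\xi_{\sigma(b)}$ lies in $\mathcal U$. Hence
$$\eta_B\otimes\xi_A=\pm\prod_{b\in B}(\eta_b\otimes\xi_{\sigma(b)})\cdot(1\otimes\xi_{A\smallsetminus\sigma(B)})\in C_i .\qquad∎$$

Corollary 5.2 and Proposition 5.3(2) prove Theorem B(3) for finite $R$.

### 5.3. Base change to a principal ring

The next proposition extends the choice of primes in [MR, Prop. 8.3].

**Proposition 5.4.** *Let $R\to R'$ be a local homomorphism to a principal Artinian local ring, whose residue field $k'$ may be infinite. For every $i\ge0$ there is $n$ with $|n|=i$ and $\operatorname{Fitt}_0(Y(n))R'=F_iR'$.*

*Proof.* The inclusion $\subseteq$ holds for every such $n$, by (4.5). We use induction on $i$, for all pairs $(\mathcal F,\mathcal P)$ at once. We may assume $1\le i\le s$ and $F_iR'\ne0$.

Let $\pi$ generate the maximal ideal of $R'$. Put $X'=X\otimes k'$ and $Y'=Y\otimes k'$. Then $\bar\mu_i$ induces a nonzero form
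$$\theta:{\textstyle\bigwedge^i}Y'\otimes{\textstyle\bigwedge^{r+i}}X'\to F_iR'/\pi F_iR'\cong k'.$$

*Claim: there is $q\in\mathcal P$ such that $\theta\big((y_q\wedge\cdot\,)\otimes(x_q\wedge\cdot\,)\big)\ne0$.*

Let $U^*\subset S^*\otimes k'$ be the span of the functionals $y\mapsto\theta((y\wedge\eta)\otimes\omega)$. It is nonzero.

Suppose $\dim U^*=1$. Then $i=1$ and $\theta=c^*\otimes\theta_0$, where $\theta_0$ is a nonzero alternating $(r+1)$-form on $X'$. The functionals $\theta_0(\,\cdot\wedge\omega)$ span a subspace $U\subset S\otimes k'$ of dimension at least $r+1\ge2$. Lemma 3.2(1), applied to $U$ and $U^*$, gives the required $q$.

Suppose $\dim U^*\ge2$. Choose a large $d$. The module $X^d\otimes R'$ is free of rank $r+|d|>|d|$. By Smith normal form, there is a surjection $v:X^d\otimes R'\to R'$ that kills every $t_q$ with $q\in d$. It induces a nonzero functional $c\in S\otimes k'$ on $X'$.

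The kernel of $v$ is free of rank $r+|d|-1$, contains the $t_q$, and surjects onto $\ker c$. So $t_{d\smallsetminus n}\wedge\omega=0$ whenever $n\subset d$, $|n|=i$ and $\omega\in\bigwedge^{r+i}\ker v$. Hence $\theta$ vanishes on $\bigwedge^iY'\otimes\bigwedge^{r+i}\ker c$.

By Lemma 3.2(1), choose $q$ with $c(x_q)\ne0$ and $\operatorname{loc}_qU^*\ne0$. The second condition gives $\theta((y_q\wedge\cdot\,)\otimes\cdot\,)\ne0$. The first gives
$${\textstyle\bigwedge^{r+i}}X'={\textstyle\bigwedge^{r+i}}\ker c\ +\ x_q\wedge{\textstyle\bigwedge^{r+i-1}}X'.$$
This proves the claim.

The elements $y_\ell$ generate $Y$. So there are a set $m\not\ni q$ with $|m|=i-1$ and an element $\omega$ such that $z=\epsilon_{(q,m)}(f_q\wedge\omega)$ generates $F_iR'$. For large $d\supset mq$,
$$z=\pm\epsilon_d(t_{d\smallsetminus mq}\wedge f_q\wedge\omega).$$
This is a combination of minors of size $|d|-i+1$ of the presentation (4.4) of $Y(q)$. Thus $F_iR'\subseteq\operatorname{Fitt}_{i-1}(Y(q))R'$. Now apply the induction hypothesis to $(\mathcal F(q),\mathcal P\smallsetminus\{q\})$. ∎

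## 6. Complete rings: proofs of Theorems A and B

Let $R$ be as in §1.1. Put $R_j=R/\mathfrak m^j$ and $T_j=T\otimes R_j$, and let $M_j$ be the characteristic of $R_j$. Let $\mathcal P_j\subset\mathcal P$ be the set of Kolyvagin primes for $T_j$, and put $L_j=L_0\,\mathcal H_{M_j}(T_j)\subset\Omega$.

Conditions (A3) and (H.3) pass from $\Omega$ to $L_j$ by inflation. So for $j'\ge j$, the data $(T_j,\mathcal P_{j'},L_{j'})$ satisfy the assumptions of §3.1. Choose the trivializations (3.1) compatibly in $j$. Reduction of forms and restriction of the set of primes give maps
$$\mathrm{SS}_r(T_{j'},\mathcal P_{j'})\twoheadrightarrow\mathrm{SS}_r(T_j,\mathcal P_{j'})\xleftarrow{\ \sim\ }\mathrm{SS}_r(T_j,\mathcal P_j).$$
By (4.3), the first is surjective and the second is bijective. They commute with the regulator, so the same holds for $\mathrm{KS}_r$.

Following [MR, Prop. 7.3 and Thm. 11.8] and [BSS], define
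$$\mathrm{SS}_r(T)=\varprojlim\mathrm{SS}_r(T_j,\mathcal P_j),\qquad\mathrm{KS}_r(T)=\varprojlim\mathrm{KS}_r(T_j,\mathcal P_j).$$
By §4, both are free of rank one over $R$, and the regulator is an isomorphism between them.

For $\kappa=(\kappa^{(j)})$, let $J_j\subset R$ be the inverse image of $I_i(\kappa^{(j)})$. These ideals decrease with $j$, and we set $I_i(\kappa)=\bigcap_jJ_j$. Define $I_i(\epsilon)$ in the same way.

The module $Y$ is the inverse limit of the corresponding modules $Y_j$ for $T_j$, and $Y_{j'}\otimes R_j=Y_j$ by Lemma 2.3(1). So $Y$ is finitely generated, $Y\otimes R_j=Y_j$, and $\operatorname{Fitt}_i(Y_j)=\operatorname{Fitt}_i(Y)R_j$. Ideals of $R$ are closed. Hence the inclusions and equalities proved at every finite level pass to the limit.

This proves Theorem A and parts (1) and (3) of Theorem B. For principal $R$, the finite-level equality is Proposition 5.4 with $R'=R_j$.

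For part (2) we use the valuative criterion [HS, §6.8]. An element of a Noetherian local ring $R$ is integral over an ideal $I$ if and only if its image lies in $I\mathcal O$ for every local homomorphism $R\to\mathcal O$ to a discrete valuation ring. So we must show $I_i(\kappa)\mathcal O=\operatorname{Fitt}_i(Y)\mathcal O$ for each such homomorphism.

We may assume $\operatorname{Fitt}_i(Y)\mathcal O=\pi^a\mathcal O$, where $\pi$ is a uniformizer. Let $Z\subset R$ be the set of elements whose image has valuation exactly $a$. It is a union of cosets of $\mathfrak m^{a+1}$, so it is compact. For $j>a$, Proposition 5.4 applied to $R_j\to\mathcal O/\pi^{a+1}$ shows that $J_j\cap Z\ne\emptyset$. By compactness, $I_i(\kappa)\cap Z\ne\emptyset$. This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

**The representation.** Take $p=5$ and $K=\mathbf Q(\mu_{5^t})$, with $t$ so large that $\delta=[K:\mathbf Q]/2\ge s+r$. Let $\rho$ be the quadratic character of $K'=K(\sqrt{-3})$ over $K$, and put $T_0=\mathbf Z_5(1)\otimes\rho$.

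For a nonzero quotient $R$ of $\Lambda=\mathbf Z_5[[x]]$, put $T=T_0\otimes R$. Then $\bar T\cong\bar T^*\cong\mathbf F_5(\rho)$. Let $\Sigma$ consist of the places above $3$, $5$ and $\infty$, and let $\mathcal P$ consist of all other primes.

Conditions (A1) and (H.4) are clear, and (A2) holds with $\tau=1$. Above $3$, the extension $\mathcal H_M/K$ is unramified while $K'/K$ is ramified. So
$$\operatorname{Gal}(\Omega/K)=\operatorname{Gal}(\mathcal H_M/K)\times\operatorname{Gal}(K'/K).$$
This group has a central element that acts as $-1$ on $\bar T$. Hence (H.3) holds, and so does (A3).

**Local cohomology.** Let $\mathfrak p$ be the prime of $K$ above $5$. The character $\rho$ is nontrivial on the decomposition groups above $3$. It is also nontrivial at $\mathfrak p$, since $-3$ is not a square modulo $5$. So $H^0(K_v,\bar T)=H^2(K_v,\bar T)=0$ at all these places.

By the local Euler characteristic formula, all cohomology vanishes above $3$, and $H=H^1(K_{\mathfrak p},T_0)$ is free of rank $2\delta$ over $\mathbf Z_5$. Moreover, $H^1(K_{\mathfrak p},T_0\otimes N)=H\otimes N$ for all finite $\mathbf Z_5$-modules $N$. The infinite places are complex.

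**Global cohomology.** The field $\mathbf Q(\mu_{15})$ has class number one and exactly one prime above $5$. The field $K'$ is a cyclic $5$-extension of it, ramified only at that prime. So $5$ does not divide the class number of $K'$ [Wa, Thms. 10.4 and 11.1].

Put $\bar G=H^1(K_\Sigma/K,\bar T)$ and $\bar H=H/5H$. A class in $\bar G$ that is trivial at $\mathfrak p$ restricts to an everywhere unramified homomorphism $G_{K'}\to\mathbf F_5$. So it is zero, and $\bar G$ embeds in $\bar H$. By Poitou–Tate duality, $\bar G$ is its own orthogonal complement under the local pairing. Thus $\dim\bar G=\delta$.

The structure on $T_0$ that is unrestricted at $\Sigma$ is cartesian, and we have just seen that its residual dual Selmer group is zero. By Lemma 2.3, applied modulo each power of $5$, the group $G=H^1(K_\Sigma/K,T_0)$ is free of rank $\delta$, and $H^1(K_\Sigma/K,T_0\otimes N)=G\otimes N$. Since $\bar G\subset\bar H$, the module $G$ is a direct summand of $H$.

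Choose a basis $g_1,\dots,g_\delta,h_1,\dots,h_\delta$ of $H$ such that the $g_b$ form a basis of $G$ and $\langle\bar h_a,\bar g_b\rangle$ is the identity matrix. Let $g_b^\circ$ and $h_a^\circ$ be the coordinate functions. Then $\langle\,\cdot\,,\bar g_b\rangle=h_b^\circ$ on $\bar H$.

**The Selmer structure.** Let $A$ be any $s\times(s+r)$ matrix with entries in $\mathfrak m$. Define a surjection $\varphi:H\otimes R\to R^{\delta-r}$ by the linear forms
$$h_a^\circ+\sum_{b\le s+r}A_{ab}\,g_b^\circ\quad(1\le a\le s),\qquad\qquad g_b^\circ\quad(s+r<b\le\delta).$$
Let $\mathcal F$ have $\Sigma(\mathcal F)=\Sigma$ and local condition $\ker\varphi$ at $\mathfrak p$. Then $Q_{\mathfrak p}(N)=N^{\delta-r}$, so $\mathcal F$ is cartesian.

Comparing $\mathcal F$ with the unrestricted structure by Poitou–Tate duality gives
$$Y\cong\operatorname{coker}(\varphi|_{G\otimes R})\cong\operatorname{coker}A .$$

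The group $S$ is the kernel of $\bar\varphi$ on $\bar G$. The group $S^*$ consists of those $g\in\bar G$ for which $\langle\,\cdot\,,g\rangle$ is a combination of the components of $\bar\varphi$. Thus
$$S=\operatorname{span}(\bar g_1,\dots,\bar g_{s+r}),\qquad S^*=\operatorname{span}(\bar g_1,\dots,\bar g_s).$$
So the core rank is $r$, and $w=s$.

**The matrix.** Choose distinct powers of two $e_{ab}$, let $D$ be the largest of them, and put
$$A_{ab}=5^{D-e_{ab}}x^{e_{ab}}.$$
Let $\mathfrak M=(5,x)\subset\Lambda$, and take $R=\Lambda/\mathfrak a$ for any ideal $\mathfrak a\subset\mathfrak M^{sD+1}$. This covers all the rings in Theorem C, because $(1+x)^{5^a}-1\in\mathfrak M^{a+1}$.

An equality $I_i(\kappa)=\operatorname{Fitt}_i(Y)$ over $R$ would imply the same equality at every finite level. So it suffices to treat $R=\Lambda/\mathfrak M^{sD+1}$.

Let $1\le i<s-r$ and put $u=s-i$. Each $u\times u$ minor of $A$ is a signed sum of monomials $5^{uD-e}x^e$. The binary expansion of $e$ determines which entries were multiplied, so no monomial occurs twice among all these minors. The minors are therefore linearly independent in $\mathfrak M^{uD}/\mathfrak M^{uD+1}$, and hence in $F_i/\mathfrak mF_i$.

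Their number is $\binom si\binom{s+r}{r+i}$, which is the dimension of the source of $\bar\mu_i$. So $\bar\mu_i$ is bijective. Since $w=s>r+i$, the subspace $C_i$ is proper by Proposition 5.3(1). By Corollary 5.2, $I_i(\kappa)\ne F_i$. ∎

## 8. Proof of Corollary D

Here $\Omega=\mathbf Q(E[2^\infty])$ has Galois group $\mathrm{GL}_2(\mathbf Z_2)$, and $\bar T\cong\bar T^*\cong V=\mathbf F_2^2$. Let $\mathcal P$ be the set of odd primes of good reduction. Conditions (A1) and (A2) hold, with $\tau$ acting as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

We verify (A3). Let $c\in H^1(\mathrm{GL}_2(\mathbf Z_2),V)$ satisfy $c(\tau)\in(\tau-1)V$. Then $c(\tau^2)=(1+\tau)c(\tau)=0$.

On $\Gamma(2)=1+2M_2(\mathbf Z_2)$, the class $c$ is an equivariant homomorphism. It kills $\tau^2$, so it kills all upper and lower unipotent matrices in $\Gamma(2)$. It kills scalars, because $V$ has no nonzero invariants. By the LDU decomposition, its image consists of the elements $c(\operatorname{diag}(a,1))$.

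Since $c$ kills scalars and $2V=0$, we have $c(\operatorname{diag}(a,1))=c(\operatorname{diag}(1,a))$. So the image is a submodule of $V$ fixed by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and it must be zero. Thus $c$ comes from $H^1(S_3,V)$. This group vanishes, because $A_3$ has odd order and $V^{A_3}=0$. This proves (A3).

By contrast, (H.3) fails, since $H^1(\mathrm{GL}_2(\mathbf Z/4),V)\cong\operatorname{Hom}_{S_3}(M_2(\mathbf F_2),V)\ne0$.

For (A4), the Selmer structure is cartesian by [MR, Rem. 3.2] and Remark 2.2(a). For $N=\mathbf Z/2^j$, the term of (2.2) at $2$ is $2j+O(1)$, the term at $\infty$ is $-j+O(1)$, and the other terms are bounded. So $r=1$.

The dual Selmer group is the fine Selmer group. Theorems A and B(1) now apply, and Fitting ideals determine finitely generated $\mathbf Z_2$-modules up to isomorphism. ∎
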